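# The quantum Berezinian from a finite free resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof that the Koszul complex of a Hecke symmetry of birank $(m,n)$ has one-dimensional homology, concentrated in bidegree $(m,n)$. Pieri's rule produces a finite-dimensional module with a finite free resolution over the quantum exterior algebra. The lowest degree of the dual complex locates the homology, and its Euler characteristic gives the dimension.

## 1. The theorem

Let $\Bbbk$ be a field and $q\in\Bbbk^\times$. For $r\ge0$ put $[r]=1+q+\dots+q^{r-1}$ and $[-r]=-q^{-r}[r]$, so that $[l]-[k]=q^k[l-k]$ for all integers $k,l$. We assume that
$$[r]\neq0\qquad\text{for all } r\ge1 .$$
In characteristic zero this means that $q=1$ or $q$ is not a root of unity.

Let $V$ be a finite-dimensional vector space. For $R\in\operatorname{End}(V\otimes V)$, let $R_i$ denote $R$ acting on factors $i,i+1$ of a tensor power of $V$. We call $R$ a *Hecke symmetry* if
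$$R_1R_2R_1=R_2R_1R_2,\qquad (R+1)(R-q)=0,$$
and the half-adjoint $R^\sharp:V^*\otimes V\to V\otimes V^*$ is invertible. Concretely, write
$$R=\sum_{i,j}E_{ij}\otimes B_{ij},$$
where the $E_{ij}$ are the matrix units for a basis $(x_i)$ with dual basis $(\xi^i)$. Then $R^\sharp(\xi^i\otimes x_j)=B_{ij}$, so the last condition says that the $B_{ij}$ form a basis of $\operatorname{End}V$.

The Hecke algebra $\mathcal H_r$ acts on $V^{\otimes r}$ by $T_i\mapsto R_i$. Its symmetrizer and antisymmetrizer are
$$X_r=\frac{\sum_w T_w}{\sum_w q^{\ell(w)}},\qquad Y_r=\frac{\sum_w(-q)^{-\ell(w)}T_w}{\sum_w q^{-\ell(w)}}\qquad(w\in\mathfrak S_r).$$
They are the central idempotents of the characters $T_i\mapsto q$ and $T_i\mapsto-1$. Put $S^l=X_lV^{\otimes l}$ and $\Lambda^k=Y_kV^{\otimes k}$. The quantum exterior algebra is $\Lambda=\bigoplus_k\Lambda^k$, with multiplication given by the tensor product followed by the antisymmetrizer.

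The Poincaré series $P(t)=\sum_k(\dim\Lambda^k)t^k$ is rational ([H1], [Da], [Sk]; Remark 4 reproves this). The *birank* $(m,n)$ of $R$ is the pair of degrees of its numerator and denominator in lowest terms.

The *Koszul complex* is
$$K^{k,l}=\Lambda^k\otimes (S^l)^*=\operatorname{Hom}(S^l,\Lambda^k),\qquad df=Y_{k+1}(f\otimes\mathrm{id}_V)X_{l+1}\in K^{k+1,l+1}.$$
Here we regard $f$ as a map $V^{\otimes l}\to V^{\otimes k}$ with $f=Y_kfX_l$. Tensoring with $\mathrm{id}_V$ is the usual insertion of $\sum_i x_i\otimes\xi^i$. Let $H^{k,l}$ be the homology at $K^{k,l}$.

**Theorem.** *For every Hecke symmetry of birank $(m,n)$, we have $\dim H^{m,n}=1$, and $H^{k,l}=0$ for $(k,l)\ne(m,n)$.*

The differential is built from $R$ and the dual basis map, so it is a map of comodules over the Hopf algebra associated with $R$. The line $H^{m,n}$ therefore determines a group-like element, called the homological determinant or quantum Berezinian.

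### Previous results

Manin [Man] proved the theorem for the standard deformations of $GL(m|n)$. Gurevich [G] proved it when $\Lambda$ is finite-dimensional, and showed in general that the homology lies on one diagonal $k-l=\text{const}$. Lyubashenko and Sudbery [LS] treated Hecke sums of an even and an odd symmetry.

Phùng Hồ Hai [H2] treated complex Hecke symmetries depending algebraically on $q$. The 2003 preprint obtains the result for a Zariski dense set of $q$, and the published version states it for $q$ not a root of unity. The proof in the preprint uses Deligne's theorem on tensor categories [De] at $q=1$, semicontinuity, and a nonvanishing argument based on integrals and projective comodules.

The best result I know is Hai's later one [H3, Corollary 4.4], which is the theorem above in characteristic zero. Its proof starts from the classification of simple polynomial comodules, the quantum rank formula of [H2], and an explicit formula for the Haar integral. From these it constructs a nonzero bi-Galois extension. Schauenburg's theorem then gives a monoidal equivalence with the standard quantum supergroup, where Manin's computation applies.

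### What is new

The contribution is the proof. It works directly with a single $R$, and uses no Hopf algebras, integrals, tensor equivalences, deformation, or previously settled case of the theorem. Its inputs are the seminormal form, Pieri's rule, the Jacobi–Trudi identity and the long exact sequence of Ext.

The theorem contains the main theorem of [H2], since it applies to every member of a family for which $q$ is $1$ or is not a root of unity. It also contains [H3, Corollary 4.4], and it needs no assumption on the characteristic beyond $[r]\ne0$. The monoidal equivalence of [H3] is not reproved here.

Lemma 1 is Gurevich's homotopy, which we prove for completeness. Lemma 2 and Proposition 3 adapt to Hecke symmetries the Pieri resolutions of Olver [O] and Eisenbud–Fløystad–Weyman [EFW], following the method of Sam–Weyman [SW]. Rectangular diagrams already appear in connection with the Berezinian in [H2] and [KV]. The new point is that one such resolution determines the entire homology by a degree count (Section 4).

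## 2. The homology lies on one diagonal

**Lemma 1.** *There is an integer $\delta$ such that $H^{k,l}=0$ whenever $k-l\neq\delta$.*

*Proof.* Define a linear form $\tau$ on $\operatorname{End}V$ by $\tau(B_{ij})=\delta_{ij}$, and put $c=\tau(\mathrm{id}_V)$. Applying $\tau$ to the last factor gives a partial trace
$$\operatorname{Tr}:\operatorname{Hom}(U\otimes V,U'\otimes V)=\operatorname{Hom}(U,U')\otimes\operatorname{End}V\longrightarrow\operatorname{Hom}(U,U').$$
Write $f^+=f\otimes\mathrm{id}_V$. By definition,
$$\operatorname{Tr}(a^+gb^+)=a\operatorname{Tr}(g)\,b,\qquad \operatorname{Tr}(f^+)=cf,\qquad \operatorname{Tr}R=\mathrm{id}_V .$$

Apply $\operatorname{Tr}$ to the braid relation in the form $R_2^{-1}R_1R_2=R_1R_2R_1^{-1}$. This gives
$$\sum_{i,j}E_{ij}\otimes\operatorname{Tr}(R^{-1}B_{ij}^+R)=\mathrm{id}_{V\otimes V}.$$
Hence $\operatorname{Tr}(R^{-1}B^+R)=\tau(B)\,\mathrm{id}_V$ for each $B=B_{ij}$, and so for every $B\in\operatorname{End}V$. Since $R=qR^{-1}+q-1$, we get $\operatorname{Tr}(RB^+R)=q\tau(B)\,\mathrm{id}_V+(q-1)B$. For $k,l\ge1$, every $f:V^{\otimes l}\to V^{\otimes k}$ is a sum of maps $g\otimes B$, so
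$$\operatorname{Tr}(R_kf^+R_l)=q(\operatorname{Tr}f)^++(q-1)f. \tag{1}$$

Splitting the sums that define the symmetrizers into cosets gives the usual recursions
$$[k+1]Y_{k+1}=Y_k^+(q^k-[k]R_k)Y_k^+,\qquad [l+1]X_{l+1}=X_l^+(1+[l]R_l)X_l^+ .$$
Here and below, terms with a factor $[0]$ are omitted. Let $f\in K^{k,l}$. If $k,l\ge1$, then $f=Y_{k-1}^+fX_{l-1}^+$, so $\operatorname{Tr}f\in K^{k-1,l-1}$. The recursions and (1) give
$$\begin{aligned}
[k+1][l+1]\operatorname{Tr}(df)
&=Y_k\operatorname{Tr}\big((q^k-[k]R_k)\,f^+\,(1+[l]R_l)\big)X_l\\
&=\big(q^kc+q^k[l]-[k]-(q-1)[k][l]\big)f-q[k][l]\,d(\operatorname{Tr}f)\\
&=q^k\big(c+[l-k]\big)f-q[k][l]\,d(\operatorname{Tr}f).
\end{aligned}$$
Thus every cycle is a boundary unless $c+[l-k]=0$. The elements $[r]$, $r\in\mathbb Z$, are distinct, so this happens for at most one value of $k-l$. ∎

## 3. A finite free resolution

We use two standard facts about the algebras $\mathcal H_r$. Neither involves $R$. See [Mat, Chapter 3] for the first. For the second see [Mac, I.5] and, in the Hecke setting, [Sk, §1]. All tableaux below are standard.

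**Seminormal form.** The algebra $\mathcal H_r$ is split semisimple. Its simple modules $W_\nu$ are indexed by the partitions of $r$, with $T_i$ acting on $W_{(r)}$ by $q$. Each $W_\nu$ has a basis $(w_v)$, indexed by the tableaux of shape $\nu$, with the following properties.

- If exchanging $i$ and $i+1$ in $v$ gives a standard tableau $v'$, then $T_iw_v=\alpha w_v+\beta w_{v'}$ for some scalars $\alpha,\beta$ with $\beta\ne0$.
- For each tableau $u$ with $r$ boxes there is an idempotent $e_u\in\mathcal H_r$. On every $W_\nu$ with $|\nu|\ge r$, it fixes $w_v$ if $v$ extends $u$ and kills $w_v$ otherwise.

**Pieri's rule.** The module induced from $W_\mu\otimes W_{(1^i)}$ is the sum, with multiplicity one, of the $W_\nu$ for which $\nu/\mu$ is a *vertical strip* of size $i$. This means that $\nu$ arises from $\mu$ by adding $i$ boxes, at most one in each row. Equivalently, let $u$ have shape $\mu$, let $|\nu|=|\mu|+i$, and let $y$ be the antisymmetrizer on the last $i$ positions. Then $ye_uW_\nu$ is a line if $\nu/\mu$ is a vertical strip, and is zero otherwise.

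Decompose $V^{\otimes r}=\bigoplus_{|\nu|=r}V_\nu\otimes W_\nu$, where the multiplicity spaces $V_\nu$ may be zero. For a tableau $u$ of shape $\mu$, put $V_u=e_uV^{\otimes|\mu|}\cong V_\mu$. By Pieri's rule,
$$V_u\otimes\Lambda^i=\bigoplus_{|\nu|=|\mu|+i} V_\nu\otimes ye_uW_\nu\;\cong\bigoplus_{\substack{\nu/\mu\text{ a vertical}\\ \text{strip of size } i}}V_\nu . \tag{2}$$

If $u'$ extends $u$ by one box, then $V_{u'}\subset V_u\otimes V$. In particular,
$$V_\mu=0\ \text{ and }\ \nu\supset\mu\quad\Longrightarrow\quad V_\nu=0. \tag{3}$$
The same inclusion, followed by multiplication, gives a map of free right $\Lambda$-modules
$$\partial:V_{u'}\otimes\Lambda\subset V_u\otimes V\otimes\Lambda\longrightarrow V_u\otimes\Lambda .$$

**Lemma 2.** *Decompose the source and target of $\partial$ by (2). If $\nu$ indexes a summand of both, then $\partial$ is an isomorphism between these two summands. It kills all other summands of the source.*

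*Proof.* A summand of the source has the form $V_\nu\otimes y'e_{u'}W_\nu$, where $y'$ antisymmetrizes the last $i-1$ positions. On it $\partial$ acts as $\mathrm{id}\otimes y$, where $y$ antisymmetrizes the last $i$ positions. As $yy'=y$, it suffices to show that
$$ye_{u'}W_\nu=ye_uW_\nu .$$

Let $v,v'$ be tableaux of shape $\nu$ that extend $u$ and differ by exchanging $p$ and $p+1$. Then $yT_p=-y$, so the seminormal form gives
$$\beta\,yw_{v'}=-(1+\alpha)\,yw_v,\qquad\beta\ne0.$$
Any two extensions of $u$ of shape $\nu$ are connected by such exchanges, as are any two linear extensions of a finite poset. So any one of the vectors $yw_v$ spans $ye_uW_\nu$. Now choose $v$ to extend $u'$. ∎

We write $(b^a)$ for the rectangle with $a$ rows of length $b$. It is empty if $ab=0$.

**Proposition 3.**

(a) *Let $a,b\ge0$ and suppose that $V_{((b+1)^{a+1})}=0$. Then there is an exact sequence of graded right $\Lambda$-modules*
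$$0\to N_b\otimes\Lambda\to\dots\to N_1\otimes\Lambda\to N_0\otimes\Lambda\to M\to0, \tag{4}$$
*where $N_j\cong V_{(b^a,j)}$ is placed in degree $j$, and $M=M_0\oplus\dots\oplus M_a$ is finite-dimensional.*

(b) *The complex $\dots\to S^2\otimes\Lambda\to S^1\otimes\Lambda\to\Lambda$, with maps $\partial$ and with $S^l$ in degree $l$, is a free resolution of $\Bbbk$.*

*Proof.* (a) For $0\le j\le b$, let $u_j$ be the tableau of shape $(b^a,j)$ filled row by row. Put $N_j=V_{u_j}$ and use the maps $\partial$. For $0\le j\le b+1$, let $U_j$ be the direct sum of the $V_\nu$ over all partitions with
$$\nu_1,\dots,\nu_a\in\{b,b+1\},\qquad \nu_{a+1}=j,\qquad \nu_i\le1\ \text{ for } i>a+1 .$$
By (2),
$$N_j\otimes\Lambda\cong U_j\oplus U_{j+1}.$$
By Lemma 2, for $j\ge1$ the map $\partial:U_j\oplus U_{j+1}\to U_{j-1}\oplus U_j$ kills $U_{j+1}$ and carries $U_j$ isomorphically onto $U_j$. The hypothesis and (3) give $U_{b+1}=0$. So (4) is exact, with cokernel $M\cong U_0$ as a graded vector space. Thus $M_i\cong V_{((b+1)^i,\,b^{a-i})}$ for $0\le i\le a$, and $M$ vanishes in all other degrees.

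(b) Use the same argument with $a=0$ and no upper bound on $j$. Then $N_j=S^j$ and $U_0=\Bbbk$. ∎

Put $M(t)=\sum_i(\dim M_i)t^i$ and $N(t)=\sum_j(\dim N_j)t^j$. Exactness of (4) gives
$$P(t)\,N(-t)=M(t). \tag{5}$$

**Remark 4.** This reproves that $P$ is rational, so that the birank is defined. By the hook length formula, $\dim W_{(r^r)}\ge (r^2)!/(2r)^{r^2}$, which exceeds $(\dim V)^{r^2}$ for large $r$. Hence $V_{(r^r)}=0$ for large $r$. Take $a=b$ maximal with $V_{(b^a)}\neq0$. Then (5) holds with $N(0)\ne0$.

**Lemma 5.** *If $R$ has birank $(m,n)$, then Proposition 3(a) applies with $(a,b)=(m,n)$. For this choice $M_m\neq0$ and $N_n\ne0$.*

*Proof.* Put $\varepsilon_k=\dim\Lambda^k$, with $\varepsilon_k=0$ for $k<0$. Consider the additive map from symmetric functions to $\mathbb Z$ that sends the Schur function $s_\nu$ to $\dim V_\nu$. By (2), it turns multiplication by the $k$-th elementary symmetric function into multiplication by $\varepsilon_k$. So it is a ring homomorphism, and the dual Jacobi–Trudi identity [Mac, I.3] gives
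$$\dim V_{((n+1)^{m+1})}=\det(\varepsilon_{m+1-i+j})_{0\le i,j\le n}.$$
Let $\sum_{i=0}^n g_it^i$ be the denominator of $P$. The numerator has degree $m$, so $\sum_i g_i\varepsilon_{m+1-i+j}=0$ for all $j\ge0$. The determinant is therefore zero.

Among the pairs $(a,b)=(m-r,n-r)$ with $0\le r\le\min(m,n)$, take the largest with $V_{(b^a)}\ne0$. One exists because $V_\varnothing=\Bbbk$. Then $V_{((b+1)^{a+1})}=0$, so (5) holds with $N(0)\ne0$. It expresses $P$ as a fraction with
$$\deg M(t)\le a\le m,\qquad \deg N(t)\le b\le n.$$
Since $m$ and $n$ are the degrees in lowest terms, all four inequalities are equalities. ∎

## 4. Proof of the theorem

Take the resolution (4) with $(a,b)=(m,n)$. We compute $\operatorname{Ext}_\Lambda(M,\Lambda)$ in two ways. A subscript $p$ denotes the part of internal degree $p$, coming from maps that raise degree by $p$.

**First computation.** Apply $\operatorname{Hom}_\Lambda(-,\Lambda)$ to the resolution in Proposition 3(b). The terms become $\operatorname{Hom}(S^l,\Lambda)$. The differential sends $f$ to the restriction to $S^{l+1}\subset S^l\otimes V$ of $s\otimes x\mapsto f(s)x$, and this is $df$. Hence
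$$H^{k,l}=\operatorname{Ext}^l_\Lambda(\Bbbk,\Lambda)_{k-l}.$$
By Lemma 1, all of $\operatorname{Ext}_\Lambda(\Bbbk,\Lambda)$ lies in internal degree $\delta$. Put $H^l=H^{l+\delta,\,l}$.

The module $M$ has the finite filtration by the submodules $M_{\ge i}$. Its $i$-th quotient is $M_i$, a sum of copies of $\Bbbk$ in degree $i$. The groups $\operatorname{Ext}^l_\Lambda(M_i,\Lambda)=M_i^*\otimes H^l$ lie in internal degree $\delta-i$. The long exact sequences preserve internal degree, and in each internal degree at most one quotient contributes. Therefore
$$\operatorname{Ext}^l_\Lambda(M,\Lambda)_{\delta-i}\cong M_i^*\otimes H^l\qquad\text{for all } l\ge0,\ i\in\mathbb Z. \tag{6}$$

**Second computation.** Apply $\operatorname{Hom}_\Lambda(-,\Lambda)$ to the resolution (4). It shows that $\operatorname{Ext}_\Lambda(M,\Lambda)_p$ is the cohomology of a finite complex
$$0\to N_0^*\otimes\Lambda^{p}\to N_1^*\otimes\Lambda^{p+1}\to\dots\to N_n^*\otimes\Lambda^{p+n}\to0 . \tag{7}$$

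**The position of the homology.** For $p<-n$ the complex (7) is zero. For $p=-n$ its only nonzero term is $N_n^*$, in cohomological degree $n$. So the lowest internal degree of $\operatorname{Ext}_\Lambda(M,\Lambda)$ is $-n$, and in that degree only $\operatorname{Ext}^n$ is nonzero.

By (6), some $H^l$ is therefore nonzero. Since $m$ is the top degree of $M$, formula (6) also shows that the lowest internal degree is $\delta-m$. Thus $\delta=m-n$. Taking $i=m$ in (6), we find that $H^l\ne0$ exactly when $l=n$. So $H^{m,n}$ is the only nonzero homology group.

**Its dimension.** Let $h=\dim H^{m,n}$. Take the Euler characteristic of (7), multiply by $t^p$, and sum over $p$. By (6),
$$P(t)\,N(-1/t)=(-1)^n\,h\,t^{m-n}\,M(1/t).$$
This is an identity in $\mathbb Q(t)$. By (5), $M(1/t)=P(1/t)\,N(-1/t)$, so
$$P(t)=(-1)^n\,h\,t^{m-n}\,P(1/t). \tag{8}$$
Applying (8) twice gives $P(t)=h^2P(t)$. Hence $h=1$. ∎

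**Two by-products.** Since $H^{m,n}\ne0$, the proof of Lemma 1 gives $c=-[n-m]$. This is the quantum rank formula of [H2]. Equation (8) with $h=1$ is the reciprocity of the Poincaré series due to Dung and Hai [DH], an analogue of Stanley's functional equation for Gorenstein algebras [St].
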